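\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\gRS}{\gamma_{\mathrm{RS}}}
\renewcommand{\d}{\,\textup{d}}

\title[Cusps of the Interfacial Energy]{Logarithmic Cusps of the Interfacial Energy\\ at Every Rational Misfit}
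\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Read and Shockley predicted in 1950 that the singularity $\theta|\log\theta|$ of the energy of a crystal interface reappears, with a smaller coefficient, at commensurate configurations. We prove this, at all rational values, in two classical models. For a tilt boundary formed by edge dislocations of one slip system, with large core energy and with arbitrary number, signs and positions in the planar lattice, we find all minimizers and the exact minimal energy at every small rational angle. The dislocations form one straight Sturmian wall, and the energy has a cusp $q^{-1}|t||\log|t||$ at each $p/q$. For the lattice van der Merwe model of a semi-coherent interface, with a nonlinear misfit potential and in any dimension, we compute the coefficient of the cusp at every rational misfit. It is positive for every nonconstant trigonometric polynomial, and it takes the Read--Shockley value $1/q$ for generic potentials.
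\end{abstract}

\maketitle

\section{Introduction}

When two crystals with slightly different orientations or lattice spacings are joined, the mismatch $\theta$ is taken up by an array of dislocations. Read and Shockley~\cite{RS} and van der Merwe~\cite{vdM} found that the resulting interfacial energy behaves like
\begin{equation}\label{e:law}
\gamma(\theta)\approx\gamma_0\,\theta|\log\theta|\qquad\text{as }\theta\to0^+ .
\end{equation}
Read and Shockley made a second prediction. Dislocations lie on atomic planes, so they can be equally spaced only if $1/\theta$ is an integer. At nearby angles the array has occasional irregularities, and each of them acts as a dislocation with a fractional Burgers vector. This argument, given in~\cite{RS} for $\theta=1/q$, applies to any irreducible fraction and leads to
\begin{equation}\label{e:prediction}
\gamma\Big(\frac pq+t\Big)-\gamma\Big(\frac pq\Big)\approx\frac{\gamma_0}{q}\,|t|\,\big|\log|t|\big|\qquad\text{as }t\to0 .
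\end{equation}
According to \eqref{e:prediction}, the law \eqref{e:law} describes just one member of a dense family of cusps, and every rational mismatch is a strict local minimum of the energy, with infinite slopes on both sides.

The purpose of this paper is to prove \eqref{e:prediction} for the minimal energy. Theorem~\ref{t:RS} treats tilt boundaries whose dislocations are free to occupy any site of the plane, and solves the minimum problem exactly. Theorem~\ref{t:vdM} treats semi-coherent interfaces with a nonlinear bonding law.

\subsection{Background and motivation}

Cusps at commensurate configurations are the basis of the coincidence lattice theory of special boundaries and of their secondary dislocations~\cite{BB,SB}, and they are seen in atomistic simulations~\cite{CS,SOR}. The classical derivations postulate the dislocation structure and then evaluate its energy.

The mathematical literature has concentrated on the cusp at zero. Lauteri and Luckhaus~\cite{LL} obtained the scaling \eqref{e:law} for grain boundaries in a nonlinear model with an arbitrary defect set, and Fortuna, Garroni and Spadaro~\cite{FGS} derived the corresponding $\Gamma$-limit. Corica and Spadaro~\cite{CoSp}, whose work prompted ours, proved the scaling for semi-coherent interfaces in a two-well version of that model. They stress that the formation of an interface and the order of its dislocations ought to be deduced from minimality. In these works the defects are not tied to lattice sites, so the mechanism behind \eqref{e:prediction} is absent.

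In linearized elasticity, Giuliani and Theil~\cite{GiT} computed the energy of a prescribed wall in a lattice model. Grabner and Theil~\cite{GrT} determined the leading term of the minimal energy of positive edge dislocations in a periodic strip, which is the setting closest to Theorem~\ref{t:RS}. Mora, Rondi and Scardia~\cite{MRS} proved that a wall forms in a mean-field model. For dislocations confined to a given line, with continuous positions, equal spacing is known to be optimal~\cite{DPS,CoSa}. To our knowledge, \eqref{e:prediction} has not been proved at any nonzero mismatch in a model with free dislocations or with a nonlinear bonding law. Two-sided bounds cannot give it, since one has to compare two minimal energies with a precision that tends to zero with $t$.

\subsection{The two models}

\emph{Tilt boundaries.} A configuration is a family of distinct points $X_i=(x_i,y_i)\in\Z^2$, $i\in I$, carrying edge dislocations with Burgers vectors $b_ie_1$, $b_i\in\Z\setminus\{0\}$. We assume that it is invariant under translation by $(0,L)$ and that one period $I_0\subset I$ is finite. For integers $N,L\ge1$ we denote by $\mathcal C(N,L)$ the class of all such configurations with $\sum_{i\in I_0}b_i=N$. The relative rotation of the crystal between $x=-\infty$ and $x=+\infty$ is then $\theta:=N/L$.

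In an isotropic medium, and in units where $\gamma_0=1$, the dislocations interact through the Volterra kernel $G(X)=-\log|X|+x^2/|X|^2$. Its periodization is
\begin{equation}\label{e:GL}
G_L(x,y):=\sum_{n\ge1}\frac1n\Big(1+\frac{2\pi n|x|}{L}\Big)e^{-2\pi n|x|/L}\cos\frac{2\pi ny}{L},
\end{equation}
and $G_L-G\to\log\frac L{2\pi}$ at the origin. With a core energy $E_c$, the energy per unit length is therefore
\[
\F:=\frac1L\Big[\sum_{i,j\in I_0,\ i\ne j}b_ib_j\,G_L(X_i-X_j)+\Big(\log\frac{L}{2\pi}+E_c\Big)\sum_{i\in I_0}b_i^2\Big].
\]

\emph{Semi-coherent interfaces.} We use van der Merwe's model of two elastic half-spaces bonded by a periodic potential, and we keep the sum over the atoms of the interface. These are labelled by $i\in\Z^d$, $d\ge1$. The relative displacement $u:\Z^d\to\R$ is $L$-periodic in each variable, and $\langle\cdot\rangle$ is the average over $i\in Q_L:=\{0,\dots,L-1\}^d$. Given a misfit $\beta\in\R^d$ and a continuous $1$-periodic potential $V$, we set
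\begin{equation}\label{e:gamma}
\E_\beta(u):=\Big\langle\frac12\sum_{k\in\Z^d}J_k(u_{i+k}-u_i)^2+V(\beta\cdot i+u_i)\Big\rangle,
\qquad
\gamma(\beta):=\lim_{L\to\infty}\min_u\E_\beta(u).
\end{equation}
The first term is the elastic energy of the half-spaces. The kernel $J$ is even, $J_0=0$, and
\begin{equation}\label{e:J}
J_k=K(k)+O(|k|^{-d-2}),
\end{equation}
where $K\in C^1(\R^d\setminus\{0\})$ is positive, even and homogeneous of degree $-d-1$. We associate with $J$ a symbol and a norm,
\[
\lambda(\xi):=\sum_kJ_k(1-\cos2\pi k\cdot\xi),\qquad
\|t\|:=\frac12\int_{\mathbb S^{d-1}}K(e)\,|e\cdot t|\d\HH^{d-1}(e).
\]
For $d=1$ we have $\|t\|=K(1)|t|$. We assume that one of the following holds.
\begin{itemize}
\item[(H1)] $J_k\ge0$ for all $k$.
\item[(H2)] $d=1$, $\lambda\in C^3([0,1])$, $\lambda>0$ in $(0,1)$, $V\in C^2$ and $\|V''\|_\infty\le\varepsilon_0$. Here $\varepsilon_0>0$ depends only on $J$ and is fixed in Lemma~\ref{l:order}.
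\end{itemize}
Hypothesis (H1) covers the usual kernels $J_k=|k|^{-d-1}$ and, for $d=1$, $J_k=(4k^2-1)^{-1}$, with bonding of any strength. Hypothesis (H2) removes the sign condition for weak bonding.

\subsection{Main results}

We write $\{s\}$ for the fractional part of $s$ and set $P(s):=\{s\}(1-\{s\})$.

\begin{theorem}\label{t:RS}
There exist absolute constants $\theta_0,E_0>0$ with the following property. Let $E_c\ge E_0$ and $\theta=N/L\le\theta_0$. Then the minimizers of $\F$ in $\mathcal C(N,L)$ are exactly the Sturmian walls
\begin{equation}\label{e:wall}
b_n=1,\qquad X_n=\big(x_0,\lfloor n/\theta+\sigma\rfloor\big),\qquad n\in\Z,
\end{equation}
with $x_0\in\Z$ and $\sigma\in\R$. The minimum is
\begin{equation}\label{e:exact}
\gRS(\theta):=(E_c-\log2)\,\theta-\theta^2\log\pi+\sum_{m\ge2}P(m\theta)\log\frac{m^2}{m^2-1}.
\end{equation}
This continuous function of $\theta$ satisfies, at every irreducible fraction $p/q$,
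\begin{equation}\label{e:cuspRS}
\gRS\Big(\frac pq+t\Big)=\gRS\Big(\frac pq\Big)+\frac1q\,|t|\,\big|\log|t|\big|+O(|t|)\qquad\text{as }t\to0 .
\end{equation}
\end{theorem}

For $\beta\in\Q^d$, the \emph{denominator} is the least $q\ge1$ with $q\beta\in\Z^d$. Let $Z_\beta\subset\R$ be the set of the mean values $\langle u\rangle$ of the minimizers of $\E_\beta$ with $L=q$. It is closed and invariant under translation by $1/q$. We call \emph{gaps} the connected components of its complement in $\R/\Z$, and we set
\[
\Gamma(\beta):=\sum_{D\text{ gap}}|D|^2\in[0,1/q].
\]
Thus $\Gamma(\beta)=0$ exactly when the commensurate interface can be given any mean displacement at no cost.

\begin{theorem}\label{t:vdM}
Assume \eqref{e:J} and either \textup{(H1)} or \textup{(H2)}. Then the limit in \eqref{e:gamma} exists and is continuous in $\beta$, and for every $\beta\in\Q^d$
\begin{equation}\label{e:cusp}
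\gamma(\beta+t)=\gamma(\beta)+\big(\Gamma(\beta)+o(1)\big)\,\|t\|\,\big|\log|t|\big|\qquad\text{as }t\to0\text{ in }\R^d .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $V$ is a nonconstant trigonometric polynomial, then $\Gamma(\beta)>0$ for every $\beta\in\Q^d$;
\item[(ii)] for each integer $r\ge2$ there is a dense $G_\delta$ subset of $C^r(\R/\Z)$ such that, if $V$ belongs to it, then $\Gamma(\beta)=1/q$ for every $\beta\in\Q^d$ with denominator $q$.
\end{itemize}
\end{theorem}

In particular, for the sinusoidal potential of Peierls and van der Merwe every rational misfit is a strict local minimum of $\gamma$, and there is no open set on which $\gamma$ is Lipschitz. Nevertheless, for $d=1$ the function $\gamma$ is differentiable almost everywhere (Remark~\ref{r:irrational}). In Corollary~\ref{c:3d} we apply the theorem to vector displacements, for biaxial misfit and for twist boundaries between isotropic three-dimensional crystals.

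Both models are geometrically linear, unlike those of~\cite{LL,CoSp}. Theorem~\ref{t:RS} allows a single slip system, and in Theorem~\ref{t:vdM} the interface is flat. We make no claim beyond these settings.

\subsection{Ideas of the proof}

In Section~\ref{s:resonance} we study the elastic energy of quasi-periodic displacements. Near a rational misfit only the resonant Fourier modes of the profile matter, up to an error $O(|t|)$ which is uniform over profiles of bounded variation.

In Section~\ref{s:wall} we prove Theorem~\ref{t:RS}. As in the work of Carrillo and Shu~\cite{CaS} on anisotropic interactions, we write the kernel as an average of one-dimensional logarithmic kernels over oblique projections. On a one-dimensional lattice, Sturmian sequences are optimal by the convexity argument of Hubbard~\cite{Hub} and Pokrovsky and Uimin~\cite{PU}, or by Yamada's bound on the variance of an integer variable~\cite{Yam}. The difficulty is that the projected points are not on a lattice, so a single projection may have less energy than the wall. We show that each such gain is paid for in neighboring directions. Dislocations of the wrong sign can destroy this compensation from arbitrarily far away, and we control their effect by a maximal inequality in the direction of projection.

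In Section~\ref{s:states} we describe the commensurate states of the second model. Under (H1) the ordering of minimizers and the use of hull functions come from Aubry--Mather theory~\cite{AL,Mat82}. Under (H2) we recover the ordering after eliminating the short-range part of the elastic response. Statement (i) is deduced from Ax's transcendence theorem~\cite{Ax}, and (ii) from a convexity argument in the manner of Ma\~n\'e~\cite{Man}.

Theorem~\ref{t:vdM} is proved in Section~\ref{s:cusp}. The resonant part of the profile solves a phase transition problem with an $H^{1/2}$ perturbation, of the type studied by Alberti, Bouchitt\'e and Seppecher~\cite{ABS}, whose wells are the points of $Z_\beta$. Formula \eqref{e:cusp} can be seen as the analogue, for elastic half-spaces, of Mather's theorem~\cite{Mat90} on the corners of the minimal action of a twist map.

\section{The resonance estimate}\label{s:resonance}

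In this section $J$ is any even kernel satisfying \eqref{e:J}. Let $\HH$ be the class of $1$-periodic functions $f:\R\to\R$ whose variation over a period is at most $3$. For $f\in\HH$ we set
\[
S_f(a):=\int_0^1\big(f(s+a)-f(s)\big)^2\d s,\qquad
\W_\beta(f):=\frac12\sum_kJ_k\,S_f(k\cdot\beta).
\]
The function $S_f$ is even, periodic and vanishes at $0$. Its second derivative is twice the autocorrelation of the measure $f'$, and has mass at most $18$ per period. Hence $S_f$ is $18$-Lipschitz, and
\[
g(\alpha,a):=S_f(\alpha+a)-S_f(\alpha)
\]
has, as a function of $\alpha$, mean zero and variation at most $18|a|$. Note that
\begin{equation}\label{e:difference}
\W_{\beta+t}(f)-\W_\beta(f)=\frac12\sum_kJ_k\,g(k\cdot\beta,k\cdot t).
\end{equation}

\begin{lemma}[Rational misfits]\label{l:rational}
Let $\beta\in\Q^d$ have denominator $q$, and set $\bar f:=\frac1q\sum_{j=0}^{q-1}f(\cdot+j/q)$. Then, for $0<|t|\le1$ and uniformly in $f\in\HH$,
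\[
\W_{\beta+t}(f)=\W_\beta(f)+\frac12\sum_{0<|k|\le1/|t|}K(k)\,S_{\bar f}(k\cdot t)+O(|t|).
\]
\end{lemma}

\begin{proof}
Set $\Sigma_j:=\sum_kJ_k\,g(k\cdot\beta+j/q,k\cdot t)$. Since $\beta\cdot\Z^d+\Z=q^{-1}\Z$, there is $k_j\in\Z^d$ with $k_j\cdot\beta\equiv j/q$ modulo $1$. Replacing $k$ by $k+k_j$ in $\Sigma_0$, we get
\[
|\Sigma_0-\Sigma_j|\le18|t|\sum_k\big(|k|\,|J_{k+k_j}-J_k|+|k_j|\,|J_{k+k_j}|\big)\le C|t|,
\]
because $J_{k+k_j}-J_k=O(|k|^{-d-2})$. From $S_f(a)=2\sum_n|\hat f_n|^2(1-\cos2\pi na)$ we obtain
\[
\frac1q\sum_{j=0}^{q-1}g(j/q,a)=2\sum_{q\mid n}|\hat f_n|^2(1-\cos2\pi na)=S_{\bar f}(a).
\]
Averaging over $j$ therefore gives $\Sigma_0=\sum_kJ_kS_{\bar f}(k\cdot t)+O(|t|)$. As $0\le S_{\bar f}(a)\le18\min\{|a|,1\}$, replacing $J$ by $K$ and dropping the terms with $|k|>1/|t|$ costs $O(|t|)$. We conclude by \eqref{e:difference}.
\end{proof}

We shall combine the lemma with the following formula, obtained by comparing the sum with an integral:
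\begin{equation}\label{e:logsum}
\frac12\sum_{0<|k|\le R}K(k)\,|k\cdot t|=\|t\|\log R+O(|t|),\qquad\text{uniformly in }R\ge1 .
\end{equation}

\begin{lemma}[Irrational misfits]\label{l:brjuno}
Let $d=1$, and let $\beta$ be irrational, with continued fraction denominators $q_n$. If $\sum_nq_n^{-1}\log q_{n+1}<\infty$, then $|\W_{\beta+t}(f)-\W_\beta(f)|\le C|t|$ for all $t\in\R$ and $f\in\HH$.
\end{lemma}

\begin{proof}
By symmetry it is enough to sum over $k\ge1$ in \eqref{e:difference}. We cut the positive integers into consecutive blocks, the block starting at $k$ having length $q_n$, where $q_n^2\le k<q_{n+1}^2$. The sum over this block is
\[
J_k\sum_{j=0}^{q_n-1}g(k\beta+j\beta,kt)+O(q_n^2k^{-2}|t|).
\]
By the Denjoy--Koksma inequality, the inner sum is bounded by the variation of $g(\cdot,kt)$, hence by $18k|t|$. So the block contributes $O(|t|/k)$. The blocks of length $q_n$ contribute $O(|t|\,q_n^{-1}(1+\log q_{n+1}))$ in total, and this is summable in $n$.
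\end{proof}

\section{Ground states of the tilt boundary}\label{s:wall}

We fix a configuration in $\mathcal C(N,L)$ and set
\[
\ell:=1/\theta,\qquad\varphi(r):=r(r-1),\qquad\nn:=\sum_{i\in I_0}\varphi(b_i).
\]
We call $i$ a \emph{unit} if $b_i=1$. For all other dislocations $|b_i|\le\varphi(b_i)$ and $b_i^2\le2\varphi(b_i)$; in particular, $\nn=0$ if and only if all dislocations are units. The symbol $\sum^*$ denotes a sum over ordered pairs modulo the period, that is, over $i\in I_0$ and $j\in I\setminus\{i\}$. In this section all constants are absolute.

\subsection{Projections}
Let
\[
w(a):=\frac{2}{\pi(1+a^2)^2},
\]
and write $w(B):=\int_Bw\d a$ for the associated probability measure. For irrational $a$, the points $z_i:=y_i+ax_i$ are distinct. Let $h=h_a:\R\to\Z$ be a right-continuous step function with jump $b_i$ at $z_i$, so that $h(s+L)=h(s)+N$. For real $m>0$ we define
\[
Y_a(m):=\int_0^L\varphi\big(h(s+m)-h(s)-\lfloor\theta m\rfloor\big)\d s .
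\]
Since $\varphi\ge0$ on $\Z$, we have $Y_a\ge0$.

\begin{lemma}\label{l:projection}
We have
\begin{equation}\label{e:projection}
L\F=N(E_c-\log2\pi\theta)+(E_c-1)\nn+\int_\R\int_0^\infty\frac{Y_a(m)-\nn\,m\one_{\{m<1\}}}{m^2}\d m\;w(a)\d a .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int e^{\ii ka}w(a)\d a=(1+|k|)e^{-|k|}$, formula \eqref{e:GL} gives
\begin{equation}\label{e:average}
G_L(x,y)=\int_\R G_L(0,y+ax)\,w(a)\d a .
\end{equation}
Let $T_m(z):=\sum_{n\in\Z}(m-|z+nL|)_+-m^2/L$. The mean of $h(s+m)-h(s)$ is $\theta m$, so expanding the square yields
\begin{equation}\label{e:Y}
Y_a(m)=\sum_{i,j\in I_0}b_ib_j\,T_m(z_i-z_j)-L\,P(\theta m).
\end{equation}
The function $T_m$ has mean zero, and its Fourier coefficient at $\kappa=2\pi n/L\neq0$ is $4\sin^2(\kappa m/2)/(L\kappa^2)$. The integral of this coefficient against $m^{-2}\d m$ is $1/(2|n|)$. Hence $\int_0^\infty T_m(z)\,m^{-2}\d m=G_L(0,z)$ for $z\notin L\Z$. Moreover $T_m(0)=L\,P(m/L)$, and by Stirling's formula, for $\rho>0$,
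\begin{equation}\label{e:stirling}
\int_\varepsilon^\infty\frac{P(\rho m)}{m^2}\d m=\rho\,(1-\log2\pi\rho\varepsilon)+o(1)\qquad\text{as }\varepsilon\to0 .
\end{equation}
Using $\sum_{I_0}b_i^2=N+\nn$, we find that the inner integral in \eqref{e:projection} equals
\[
\sum_{i,j\in I_0,\ i\ne j}b_ib_j\,G_L(0,z_i-z_j)+(N+\nn)\log\frac L{2\pi}+N\log2\pi\theta+\nn .
\]
The claim follows from \eqref{e:average}.
\end{proof}

Let $M\ge3$ be a constant, to be fixed in Lemma~\ref{l:short}, and assume that $\ell\ge M+13$. We split the double integral in \eqref{e:projection} as $\I_<+\I_>$, according to whether $m<M$ or $m>M$.

\subsection{Simple dislocations}
For $n\in\Z$ let $A_n:=\{h\ge n\}$. We say that a unit $i$ is \emph{simple} in the direction $a$ if $A_n=[z_i,\infty)$ for $n=h(z_i)$. In this case we also say that the level $n$ is simple. Let $B_i$ be the set of the directions in which the unit $i$ is not simple.

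\begin{lemma}\label{l:simple}
In each direction, at most $\nn$ levels modulo $N$ are not simple. Moreover $\sum w(B_i)\le\nn$, the sum being over the units $i\in I_0$.
\end{lemma}

\begin{proof}
The function $h$ enters each $A_n$ once more often than it leaves it. A level which is not simple is thus crossed by a dislocation which is not a unit, and the number of such levels is at most $\sum_{b_i\ne1}|b_i|\le\nn$. A unit which is not simple crosses a level that has $r\ge1$ downward crossings, hence $r+1\le2r$ upward crossings. In one period there are $\sum_{b_i<0}|b_i|\le\nn/2$ downward crossings. So in each direction at most $\nn$ units of $I_0$ are not simple, and we integrate in $a$.
\end{proof}

For $X=(x,y)\ne0$ we set
\[
\omega(X):=\frac{2|x|^3}{\pi|X|^4},\qquad\varrho(X):=\frac{\omega(X)}{|X|^2},
\]
and we abbreviate $\omega_{ij}:=\omega(X_i-X_j)$ and $\varrho_{ij}:=\varrho(X_i-X_j)$. If $|x|\ge1$, then $\omega(x,\cdot)$ is the density of $ax$ under $w$. It is even, decreasing on $[0,\infty)$, varies by a bounded factor on intervals of length $3$, and satisfies $|\partial_y^2\omega|\le C\varrho$.

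\subsection{Short distances}

\begin{lemma}\label{l:short}
If $M$ is large enough, then $\I_<\ge-C\nn$. If moreover $\nn=0$ and the $x_i$ are not all equal, then $\I_<>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the range $m<1$.} For $m<\ell$ we have $\lfloor\theta m\rfloor=0$, and
\begin{equation}\label{e:Ysmall}
Y_a(m)=\nn\,m+{\sum}^*b_ib_j\,(m-|z_i-z_j|)_+ .
\end{equation}
For $m\le1$ and $X\in\Z^2\setminus\{0\}$ let $\omega_m(X):=m^{-2}\int(m-|y+ax|)_+\,w(a)\d a$. If $x=0$, then $\omega_m(X)=0$. If $x\ne0$, then $\omega_m(x,\cdot)$ is the convolution of $\omega(x,\cdot)$ with an even probability density on $[-1,1]$. In both cases $|\omega_m-\omega_1|\le C_1\varrho$. By \eqref{e:Ysmall} and $Y_a(1)\ge0$, we have $\sum^*b_ib_j\,\omega_1(X_i-X_j)\ge-\nn$. Hence the part of $\I_<$ with $m<1$ is
\[
\int_0^1{\sum}^*b_ib_j\,\omega_m(X_i-X_j)\d m\ge-\nn-C_1{\sum}^*|b_ib_j|\,\varrho_{ij}.
\]
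If $i$ or $j$ is not a unit, then $|b_ib_j|\le2\varphi(b_i)+2\varphi(b_j)$. Since $\varrho(X)\le|X|^{-3}$ is summable on $\Z^2\setminus\{0\}$, these pairs contribute at most $C\nn$ to the last sum. It remains to treat the pairs of units with $x_i\ne x_j$.

For such a pair, $w(\{a:|z_i-z_j|\le1\})\ge4c_1\omega_{ij}$ for some $c_1>0$. We call the pair \emph{screened} if $w(B_i)\ge c_1\omega_{ij}$ or $w(B_j)\ge c_1\omega_{ij}$.

\emph{Step 2: screened pairs.} We claim that, for every $\tau>0$,
\[
\sum_{X\in\Z^2\setminus\{0\},\ \omega(X)\le\tau}\varrho(X)\le C\tau .
\]
Consider a dyadic shell $r\le|X|<2r$. If $r\tau\ge1$, it contributes at most $C/r$. If $r\tau<1$, the nonzero terms have $0<|x|\le Cr(r\tau)^{1/3}$. There are at most $Cr^2(r\tau)^{1/3}$ of them, and each is at most $\tau/r^2$. Summing over the shells proves the claim. Taking $\tau=w(B_i)/c_1$ and using Lemma~\ref{l:simple}, we see that the sum of $\varrho_{ij}$ over the screened pairs is at most $C\nn$.

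\emph{Step 3: the remaining pairs.} If $(s,s+m]$ contains $r\ge1$ simple units, then $h(s+m)-h(s)\ge r$. Hence, for $m<\ell$,
\[
Y_a(m)\ge{\sum}^*\one_{\{i,j\text{ simple}\}}\,(m-|z_i-z_j|)_+ .
\]
If a pair is not screened, then on a set of directions of measure at least $2c_1\omega_{ij}$ both units are simple and $|z_i-z_j|\le1$. It therefore contributes at least $2c_1\omega_{ij}(\log M-1)$ to the part of $\I_<$ with $1<m<M$. We fix $M$ with $c_1(\log M-1)\ge C_1$. Since $\varrho_{ij}\le\omega_{ij}$, the three steps give
\[
\I_<\ge-C\nn+C_1\sum\omega_{ij},
\]
where the sum is over the pairs of units with $x_i\neq x_j$ which are not screened. If $\nn=0$, no pair is screened, and the last assertion follows.
\end{proof}

\subsection{Long distances}
For $k\ge1$ and $\Delta\in\R$ we set
\[
\Psi_k(\Delta):=\int_M^{k\ell}\frac{(m-\Delta)_+}{m^2}\d m+\int_{k\ell}^\infty\frac{(\Delta-m)_+}{m^2}\d m .
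\]
This function is convex, $\Psi_k(k\ell)=0$, and $\Psi_k''(\Delta)=\Delta^{-2}$ for $\Delta>M$. Let $\ell_k:=\lfloor k\ell\rfloor$, and let $r_k$ be $\Psi_k$ minus the affine function which agrees with it at $\ell_k$ and $\ell_k+1$. Then $r_k>0$ outside $[\ell_k,\ell_k+1]$. For $\Delta\ge M$ we have
\begin{equation}\label{e:rk}
r_k(\Delta)=\frac{(\Delta-\ell_k)(\Delta-\ell_k-1)}{2\xi^2}
\end{equation}
for some $\xi$ in the convex hull of $\Delta$, $\ell_k$ and $\ell_k+1$. The windows $W_k:=[\ell_k-1,\ell_k+2]$ are disjoint and contained in $[M,\infty)$. From \eqref{e:rk} we obtain
\begin{equation}\label{e:rk2}
r_k\ge-\ell_k^{-2}\ \text{ on }\R,\qquad
|r_k|\le(\ell_k-1)^{-2}\le r_{k'}\ \text{ on }W_k\ \text{ for all }k'\ne k .
\end{equation}
For the last inequality, note that $\Delta\in W_k$ is at distance $\delta\ge10$ from $[\ell_{k'},\ell_{k'}+1]$, so that $r_{k'}(\Delta)\ge\frac12\delta^2(\Delta+\delta+1)^{-2}\ge50\,(\ell_k+13)^{-2}$. Note also that $\sum_k\ell_k^{-2}\le1$.

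We define the position of the level $n$, and the distances between levels, by
\[
\zeta_n:=\int_\R\big(\one_{[0,\infty)}-\one_{A_n}\big)\d s,\qquad\Delta_{n,k}:=\zeta_{n+k}-\zeta_n .
\]
Then $\zeta_{n+N}=\zeta_n+L$, and $\zeta_n=z_i$ if $n$ is the level of a simple unit $i$.

\begin{lemma}\label{l:levels}
Let $\I_*:=-2N\sum_{k\ge1}r_k(k\ell)$. Then
\begin{equation}\label{e:levels}
\I_>\ge\I_*+2\int_\R\sum_{k\ge1}\sum_{n=1}^Nr_k(\Delta_{n,k})\;w(a)\d a ,
\end{equation}
with equality if $\nn=0$.
\end{lemma}

\begin{proof}
For every integer $r$ we have
\[
\tfrac12\varphi(r-\lfloor\theta m\rfloor)\ge\sum_{k\ge1,\ k\ell>m}(r-k)_++\sum_{k\ge1,\ k\ell\le m}(r-k)_- ,
\]
with equality if $r\ge0$. Moreover
\[
\big(h(s+m)-h(s)-k\big)_\pm=\sum_{n\in\Z}\big(\one_{A_{n+k}}(s+m)-\one_{A_n}(s)\big)_\pm .
\]
Since $A_{n+N}=A_n+L$, the integral of the right-hand side over $[0,L]$ is
\[
\sum_{n=1}^N\int_\R\big(\one_{A_{n+k}}(s+m)-\one_{A_n}(s)\big)_\pm\d s\ \ge\ \sum_{n=1}^N(m-\Delta_{n,k})_\pm .
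\]
Hence $\int_M^\infty Y_a(m)\,m^{-2}\d m\ge2\sum_k\sum_{n=1}^N\Psi_k(\Delta_{n,k})$, with equality if $h$ is monotone. Finally, $\Psi_k-r_k$ is affine and the mean of $\Delta_{n,k}$ over $n$ is $k\ell$. Thus $\sum_n\Psi_k(\Delta_{n,k})=\sum_nr_k(\Delta_{n,k})-Nr_k(k\ell)$.
\end{proof}

The terms $r_k(\Delta_{n,k})$ may be negative, because the projected distances are not integers. The next lemma shows that nothing is gained after averaging over the directions.

\begin{lemma}[Compensation]\label{l:long}
We have $\I_>\ge\I_*-C\nn$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to pairs.} By Lemma~\ref{l:simple} and \eqref{e:rk2}, the terms $r_k(\Delta_{n,k})$ in which $n$ or $n+k$ is not simple add up to at least $-2\nn$. The other terms correspond bijectively to the pairs $(i,j)$ of simple units with $z_j>z_i$, modulo the period. We denote the term of such a pair by
\[
\tau_{ij}(a):=r_{h(z_j)-h(z_i)}(z_j-z_i),
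\]
and we set $\tau_{ij}(a):=0$ in all other cases. Distinct simple units have distinct levels, so by \eqref{e:rk2}
\begin{equation}\label{e:negative}
\sum_{j\in I}(\tau_{ij}(a))_-\le1,\qquad\sum_{i\in I}(\tau_{ij}(a))_-\le1 .
\end{equation}
If $x_i=x_j$, then $z_j-z_i$ is an integer and $\tau_{ij}\ge0$. If $x_i\ne x_j$, the sets
\[
\Omega_{ijk}:=\{a:z_j-z_i\in W_k\},\qquad k\ge1,
\]
are disjoint intervals. Outside their union $\tau_{ij}\ge0$. On $\Omega_{ijk}\setminus(B_i\cup B_j)$ we have $\tau_{ij}\ge r_k(z_j-z_i)$, by \eqref{e:rk2}.

\emph{Step 2: reflection.} Let $(x,y):=X_j-X_i$ with $x\ne0$, and let $\Omega:=\Omega_{ijk}$. We claim that
\begin{equation}\label{e:reflection}
\int_\Omega r_k(z_j-z_i)\,w(a)\d a=\int_{W_k}r_k(\Delta)\,\omega(x,\Delta-y)\d\Delta\ \ge\ c\,\ell_k^{-2}\,w(\Omega).
\end{equation}
Since $y$ is an integer, either $y\le\ell_k$ or $y\ge\ell_k+1$. In the first case $\omega(x,\ell_k-s-y)\ge\omega(x,\ell_k+s-y)$ for $s\in[0,1]$. As $r_k\ge0$ on $[\ell_k-1,\ell_k]$ and on $[\ell_k+1,\ell_k+2]$, the integral is at least
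\[
\int_0^1\big(r_k(\ell_k-s)+r_k(\ell_k+s)\big)\,\omega(x,\ell_k+s-y)\d s .
\]
The bracket is at least $s^2(\ell_k+1)^{-2}$, and $\omega(x,\Delta-y)\ge c\,w(\Omega)$ for $\Delta\in W_k$. This proves \eqref{e:reflection}. In the second case we reflect about $\ell_k+1$ instead.

\emph{Step 3: maximal inequality.} By Step 1, \eqref{e:rk2} and \eqref{e:reflection}, there is $c_2>0$ such that $\int_\Omega\tau_{ij}\,w\d a\ge0$ unless
\[
w(\Omega\cap B_i)>c_2\,w(\Omega)\qquad\text{or}\qquad w(\Omega\cap B_j)>c_2\,w(\Omega).
\]
Let $B_i^*$ be the union of all open intervals $\Omega'$ with $w(\Omega'\cap B_i)>c_2w(\Omega')$. Every compact subset of $B_i^*$ is covered by finitely many of them with overlap at most two, so $w(B_i^*)\le2w(B_i)/c_2$. Up to their endpoints, the exceptional intervals $\Omega_{ijk}$ are contained in $B_i^*\cup B_j^*$. Hence, by \eqref{e:negative} and Lemma~\ref{l:simple}, with all sums restricted to units,
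\[
{\sum}^*\int_\R\tau_{ij}\,w\d a\ \ge\ -{\sum}^*\int_{B_i^*\cup B_j^*}(\tau_{ij})_-\,w\d a\ \ge\ -2\sum_{i\in I_0}w(B_i^*)\ \ge\ -C\nn .
\]
Together with \eqref{e:levels}, this concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:RS}}
Let $\theta_0:=1/(M+13)$.

\smallskip
\noindent\emph{Step 1: the minimizers.} By Lemmas~\ref{l:projection}, \ref{l:short} and~\ref{l:long}, every configuration satisfies
\[
L\F\ge N(E_c-\log2\pi\theta)+\I_*+(E_c-C)\,\nn .
\]
We set $E_0:=C+1$. The wall \eqref{e:wall} gives equality. Indeed $\nn=0$; consecutive dislocations are more than $M$ apart, so $\I_<=0$; and $\Delta_{n,k}\in\{\ell_k,\ell_k+1\}$, so $\I_>=\I_*$.

Conversely, a minimizer must have $\nn=0$, $\I_<=0$ and $\I_>=\I_*$. By Lemma~\ref{l:short} it lies on one vertical line. Let $y_n$ be its ordinates in increasing order. The distances $y_{n+k}-y_n$ are integers, so Lemma~\ref{l:levels} forces them to belong to $\{\ell_k,\ell_k+1\}$. Their mean over $n$ is $k\ell$, and therefore $|y_{n+k}-y_n-k\ell|<1$, also when $k\ell$ is an integer. The periodic sequence $y_n-n\ell$ thus has oscillation less than $1$, and \eqref{e:wall} holds with $\sigma:=\max_n(y_n-n\ell)$.

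\smallskip
\noindent\emph{Step 2: the minimum.} For the wall, a half-open interval of integer length $m$ contains $\lfloor\theta m\rfloor$ or $\lfloor\theta m\rfloor+1$ dislocations, so $Y_a(m)=0$ at the integers. By \eqref{e:Y}, the function $Y_a(m)/L+P(\theta m)+\theta^2m^2$ is affine between consecutive integers. The affine interpolation of $m^2$ is $m^2+P(m)$. Hence
\[
Y_a(m)/L=\sum_{n\ge1}P(n\theta)\,(1-|m-n|)_++\theta^2P(m)-P(\theta m).
\]
The integral of $(1-|m-n|)_+\,m^{-2}$ over $(\varepsilon,\infty)$ is $\log\frac{n^2}{n^2-1}$ for $n\ge2$, and $1-\log2\varepsilon$ for $n=1$. Inserting this and \eqref{e:stirling} in \eqref{e:projection}, we obtain \eqref{e:exact}.

\smallskip
\noindent\emph{Step 3: the cusps.} Let $f(s):=\{s\}$, so that $f\in\HH$ and $S_f=P$. The series in \eqref{e:exact} is $\W_\theta(f)$ for a kernel satisfying \eqref{e:J} with $K(k)=k^{-2}$. Up to a constant, $\bar f(s)=\{qs\}/q$. Thus $S_{\bar f}(a)=q^{-2}P(qa)=|a|/q+O(a^2)$, and \eqref{e:cuspRS} follows from Lemma~\ref{l:rational} and \eqref{e:logsum}. \qed

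\begin{remark}
The series in \eqref{e:exact} differs by a Lipschitz function from $\sum_mP(m\theta)/m^2$. The behavior of the latter at the rationals is known in number theory~\cite{BBLS}, and so is its relation to the Brjuno condition of Lemma~\ref{l:brjuno}~\cite{BM}. The content of Theorem~\ref{t:RS} is that this series gives the minimal energy among all planar configurations.
\end{remark}

\section{Commensurate states of the semi-coherent interface}\label{s:states}

From now on the assumptions of Theorem~\ref{t:vdM} are in force. The elastic energy is $\langle u\,\Lambda u\rangle$, where $\Lambda$ is the Fourier multiplier with symbol $\lambda$. It is positive definite on functions of mean zero, and $\E_\beta(u+1)=\E_\beta(u)$. Hence the sublevel sets of $\E_\beta$ are compact modulo integers, and minimizers exist.

\subsection{Ordering of minimizers}

\begin{lemma}\label{l:order}
If $u$ and $v$ minimize $\E_\beta$ among $L$-periodic functions, then
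\begin{equation}\label{e:order}
\langle|u-v|\rangle\le2\,|\langle u-v\rangle| .
\end{equation}
\end{lemma}

\begin{proof}
If $\Phi\in C^2(\R^{Q_L})$ has $\partial_i\partial_j\Phi<0$ for all $i\ne j$, then
\begin{equation}\label{e:submodular}
\Phi(u\vee v)+\Phi(u\wedge v)<\Phi(u)+\Phi(v)\qquad\text{whenever $u-v$ takes both signs}.
\end{equation}
Indeed, the difference of the two sides is an average of $D^2\Phi[(u-v)_+,(u-v)_-]$. The mixed derivatives of $\sum_{Q_L}u\,\Lambda u$ are $-2\sum_{n\in\Z^d}J_{j-i+nL}$, and under (H1) they are negative. The potential term gives equality in \eqref{e:submodular}. So under (H1) the difference of two minimizers has one sign, and \eqref{e:order} follows.

Assume (H2). Choose an even, finitely supported $J^1\ge0$ with $J^1_1>0$ and $J^0_k:=J_k+J^1_k\ge ck^{-2}$ for $k\ne0$. Let $\lambda_1$ and $\lambda_0=\lambda+\lambda_1$ be the corresponding symbols. By \eqref{e:J} we have $\lambda'(0^+)=2\pi^2K(1)>0$, while $\lambda_1$ has zeros of order exactly two at the integers and no others. Hence
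\[
r:=\frac1\lambda-\frac1{\lambda_0}=\frac{\lambda_1}{\lambda\lambda_0}
\]
is positive and of class $C^2$ on $[0,1]$, with $r(0)=r(1)$. Its Fourier coefficients thus satisfy $|\hat r_k|\le C(1+k^2)^{-1}$. Let $R$ and $\Lambda_0$ be the multipliers with symbols $r$ and $\lambda_0$. Mode by mode,
\[
\langle u\,\Lambda u\rangle=\min_{u'+u''=u}\big(\langle u'\Lambda_0u'\rangle+\langle u''R^{-1}u''\rangle\big),
\]
and the optimal $u''$ has mean zero. If $u$ minimizes $\E_\beta$, then its part $u'$ minimizes
\[
\Phi(u'):=\sum_{Q_L}u'\Lambda_0u'+\min_{u''}\sum_{i\in Q_L}\big(u_i''(R^{-1}u'')_i+V(\beta i+u_i'+u_i'')\big),
\]
and its part $u''$ attains the inner minimum.

For $\varepsilon_0$ small the inner problem is uniformly convex. Its solution satisfies $u''=-\frac12RV'$, where $V'$ is evaluated at $\beta i+u'_i+u''_i$. The second term of $\Phi$ has gradient $V'$ and Hessian
\[
B\big(1+\tfrac12RB\big)^{-1}=B+B\sum_{n\ge1}\big(-\tfrac12RB\big)^n,\qquad B:=\operatorname{diag}(V'').
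\]
The convolution of $(1+k^2)^{-1}$ with itself is at most $C(1+k^2)^{-1}$. For $\varepsilon_0$ small, the off-diagonal entries of this Hessian are therefore bounded by $C\varepsilon_0^2\sum_nJ^0_{j-i+nL}$, with $C$ depending only on $J$. Decreasing $\varepsilon_0$, we get $\partial_i\partial_j\Phi<0$ for $i\ne j$. By \eqref{e:submodular}, $u'-v'$ has one sign. Finally
\[
\langle|u-v|\rangle\le\langle|u'-v'|\rangle+\langle|u''-v''|\rangle\le|\langle u-v\rangle|+C\varepsilon_0\langle|u-v|\rangle,
\]
which gives \eqref{e:order} if $C\varepsilon_0\le1/2$.
\end{proof}

Let $\beta\in\Q^d$ have denominator $q$, and let $L$ be a multiple of $q$. By \eqref{e:order}, a minimizer is determined by its mean $z$; we denote it by $U^z$. For $k\in\Z^d$ and $n\in\Z$, the map $u\mapsto u_{\cdot+k}+\beta\cdot k+n$ preserves the energy. Hence
\begin{equation}\label{e:equivariance}
U_i^{z+\beta\cdot k+n}=U_{i+k}^z+\beta\cdot k+n .
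\end{equation}
In particular, $U^z_i$ depends only on $\beta\cdot i$ modulo $1$, and $U^z$ is $q$-periodic. So the minimizers and the minimum do not depend on the multiple $L$, and $z$ ranges over $Z_\beta$.

\subsection{Hull functions}
For $f\in\HH$ and $\beta\in\R^d$ we set
\[
\PP_\beta(f):=\W_\beta(f)+\int_0^1V(s+f(s))\d s .
\]
If $\beta$ is rational, the functions $u_i^s:=s+f(s+\beta\cdot i)$ are $q$-periodic, and
\begin{equation}\label{e:slices}
\PP_\beta(f)=\int_0^1\E_\beta(u^s)\d s,\qquad\langle u^s\rangle=s+\bar f(s).
\end{equation}

\begin{proposition}\label{p:hull}
For every $\beta\in\R^d$ the limit in \eqref{e:gamma} exists, and
\begin{equation}\label{e:hull}
\gamma(\beta)=\inf_{f\in\HH}\PP_\beta(f).
\end{equation}
The function $\gamma$ is continuous. If $\beta$ has denominator $q$, then $\gamma(\beta)$ is the minimum of $\E_\beta$ for $L=q$. In this case, for every nondecreasing $\chi:\R\to Z_\beta$ with $\chi(s+1/q)=\chi(s)+1/q$, the infimum is attained at some $f$ with $s+\bar f(s)=\chi(s)$.
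\end{proposition}

\begin{proof}
Let $\tilde\gamma(\beta)$ be the infimum in \eqref{e:hull}. It is continuous, because $J$ is summable and the functions $S_f$ are uniformly bounded and uniformly Lipschitz.

Let $\beta$ be rational and $q\mid L$. By \eqref{e:slices}, $\tilde\gamma(\beta)\ge\min\E_\beta$. Given $\chi$ as in the statement (for instance $z+\lfloor qs\rfloor/q$ with $z\in Z_\beta$), set $f(s):=U_0^{\chi(s)}-s$. By \eqref{e:equivariance}, $f$ is periodic and $u^s=U^{\chi(s)}$. For $s<s'$, \eqref{e:equivariance} and \eqref{e:order} give
\[
\sum_{j=0}^{q-1}\big|U_0^{\chi(s'+j/q)}-U_0^{\chi(s+j/q)}\big|=q\,\big\langle|U^{\chi(s')}-U^{\chi(s)}|\big\rangle\le2q\big(\chi(s')-\chi(s)\big).
\]
Summing over a partition of $[0,1/q]$, we see that $s+f(s)$ has variation at most $2$ on $[0,1]$. Thus $f\in\HH$, and by \eqref{e:slices} we have $\PP_\beta(f)=\min\E_\beta=\tilde\gamma(\beta)$ and $s+\bar f(s)=\chi(s)$.

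For general $\beta$ and $L$, choose $\beta_L\in L^{-1}\Z^d$ with $|\beta-\beta_L|\le\sqrt d/L$. Let $v$ be the $L$-periodic function equal to $(\beta-\beta_L)\cdot i$ on $Q_L$. It is bounded uniformly in $L$, and $\langle(v_{i+k}-v_i)^2\rangle\to0$ for each $k$. By dominated convergence its elastic energy tends to $0$. The energies $\E_\beta(u)$ and $\E_{\beta_L}(u+v)$ have the same potential term, and minimizers of either have elastic energy at most $\max V-\min V$. By the Cauchy--Schwarz inequality, $\min\E_\beta-\min\E_{\beta_L}\to0$. Since $\min\E_{\beta_L}=\tilde\gamma(\beta_L)\to\tilde\gamma(\beta)$, the proof is complete.
\end{proof}

\subsection{Pinning}
We recall the following case of Ax's theorem \cite[Theorem~3]{Ax}.

\smallskip
\emph{If $f_1,\dots,f_n\in\mathbb C[[\tau]]$, $n\ge1$, are linearly independent over $\Q$ modulo constants, then the field $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.}

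\begin{proposition}\label{p:pinning}
Statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{t:vdM} hold.
\end{proposition}

\begin{proof}
(i) Let $L=q$. We show that the critical points of the analytic function $\E_\beta$ are isolated. Then $Z_\beta$ is finite modulo $1$, and $\Gamma(\beta)>0$.

If a critical point is not isolated, the curve selection lemma provides a nonconstant analytic arc $u(\tau)$ of critical points. Along it,
\[
V'(\beta\cdot i+u_i)=-2(\Lambda u)_i\qquad\text{for all }i\in Q_q .
\]
The left-hand side is a nonconstant Laurent polynomial in $e^{2\pi\ii u_i}$, and the right-hand side is linear in $u$. Hence each $e^{2\pi\ii u_i}$ is algebraic over the field $\mathbb K:=\mathbb C(u_j:j\in Q_q)$. Choose a maximal family $u_{i_1},\dots,u_{i_n}$ which is linearly independent over $\Q$ modulo constants. Then $n\ge1$, and this family generates $\mathbb K$. So the functions $f_l:=2\pi\ii u_{i_l}$ and their exponentials generate a field of transcendence degree at most $n$. This contradicts Ax's theorem.

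(ii) Fix $\beta\in\Q^d$ and $L=q$. The function $V\mapsto\min\E_\beta$ is concave and continuous on the separable Banach space $C^r(\R/\Z)$. By Mazur's theorem it is G\^ateaux differentiable on a dense $G_\delta$ set. Every minimizer $u$ defines a supergradient $\psi\mapsto\langle\psi(\beta\cdot i+u_i)\rangle$. At a point of differentiability, the distribution of $\beta\cdot i+u_i$ modulo $1$ is therefore the same for all minimizers.

By \eqref{e:equivariance}, for $u=U^z$ this distribution gives mass $1/q$ to each of the points $U_0^{z+j/q}$, $0\le j<q$. The sum of these points is $qz+(q-1)/2$. Thus $qz$ is determined modulo $1$, so $Z_\beta$ is a coset of $q^{-1}\Z$, and $\Gamma(\beta)=1/q$. It remains to intersect these sets over the countably many $\beta\in\Q^d$.
\end{proof}

\section{The cusp formula}\label{s:cusp}

\subsection{Proof of Theorem~\ref{t:vdM}}
In view of Propositions~\ref{p:hull} and~\ref{p:pinning}, only \eqref{e:cusp} remains to be proved. Fix $\beta\in\Q^d$ with denominator $q$. By Lemma~\ref{l:rational}, uniformly in $f\in\HH$,
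\begin{equation}\label{e:expansion}
\PP_{\beta+t}(f)=\PP_\beta(f)+\frac12\sum_{0<|k|\le1/|t|}K(k)\,S_{\bar f}(k\cdot t)+O(|t|).
\end{equation}
Writing $\chi(s):=s+\bar f(s)$, we also have
\begin{equation}\label{e:chi}
S_{\bar f}(a)=\int_0^1\big(\chi(s+a)-\chi(s)\big)^2\d s-a^2 .
\end{equation}

\smallskip
\noindent\emph{Step 1: upper bound.} Take a $1/q$-periodic positive measure with mass $1/q$ per period whose support is exactly $Z_\beta$, and let $\chi$ be the generalized inverse of its distribution function. Then $\chi$ is as in Proposition~\ref{p:hull}, and its jumps in $[0,1)$ are the lengths of the gaps. Let $f$ be the corresponding minimizer of $\PP_\beta$. By \eqref{e:chi} and dominated convergence,
\[
\frac{S_{\bar f}(a)}{a}=\int_{[0,1)}\int_\R\Big(1-\frac{|s-s'|}{a}\Big)_+\d\chi(s')\d\chi(s)-a\ \longrightarrow\ \Gamma(\beta)\qquad\text{as }a\to0^+ .
\]
Given $\eta>0$, choose $a_0\in(0,1)$ such that $S_{\bar f}(a)\le(\Gamma(\beta)+\eta)|a|$ for $|a|\le a_0$. The terms of \eqref{e:expansion} with $|k|>a_0/|t|$ add up to at most $C|t|/a_0$. By \eqref{e:hull} and \eqref{e:logsum},
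\begin{equation}\label{e:upper}
\gamma(\beta+t)\le\gamma(\beta)+(\Gamma(\beta)+\eta)\,\|t\|\,\big|\log|t|\big|+C_\eta|t| .
\end{equation}

\smallskip
\noindent\emph{Step 2: almost minimizers avoid the gaps.} Let $D_1,\dots,D_n\subset\R$ be compact intervals which lie, modulo $1$, in distinct gaps. Set $D:=\bigcup_lD_l+\Z$ and $\Gamma':=\sum_l|D_l|^2$. From now on constants may depend on $D$. By compactness there is $c>0$ such that $\E_\beta(u)\ge\gamma(\beta)+c$ for every $q$-periodic $u$ with $\langle u\rangle\in D$.

For small $t\neq0$, choose $f\in\HH$ with $\PP_{\beta+t}(f)\le\gamma(\beta+t)+|t|$, and let $\chi(s)=s+\bar f(s)$. The sum in \eqref{e:expansion} is nonnegative, so \eqref{e:upper} gives $\PP_\beta(f)-\gamma(\beta)\le C|t||\log|t||$. By \eqref{e:slices},
\begin{equation}\label{e:avoid}
\big|\{s\in[0,1]:\chi(s)\in D\}\big|\le C\delta,\qquad\delta:=|t|\,\big|\log|t|\big| .
\end{equation}

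\smallskip
\noindent\emph{Step 3: lower bound.} Let $c_l\in D_l$ and $0<a\le1$, and set
\[
\nu_l(s):=\lfloor\chi(s+a)-c_l\rfloor-\lfloor\chi(s)-c_l\rfloor .
\]
Then $|\nu_l|\le5$. Moreover $\int_0^1\nu_l\d s=a$, because $\lfloor\chi(s)-c_l\rfloor-s$ is periodic. If neither $\chi(s)$ nor $\chi(s+a)$ belongs to $D$, the interval between them contains $|\nu_l(s)|$ integer translates of $D_l$ for each $l$. All these translates are disjoint, so
\[
\big(\chi(s+a)-\chi(s)\big)^2\ge\Big(\sum_l|D_l|\,|\nu_l(s)|\Big)^2\ge\sum_l|D_l|^2\,\nu_l(s).
\]
By \eqref{e:chi}, \eqref{e:avoid} and the evenness of $S_{\bar f}$,
\[
S_{\bar f}(a)\ge\Gamma'|a|-C\delta-a^2\qquad\text{for }|a|\le1 .
\]
We use this bound for the terms of \eqref{e:expansion} with $\delta/|t|<|k|\le1/|t|$, and we drop the others. In this range $\delta\sum K(k)\le C|t|$ and $\sum K(k)|k\cdot t|^2\le C|t|$. Since $\PP_\beta(f)\ge\gamma(\beta)$, formula \eqref{e:logsum} yields
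\[
\gamma(\beta+t)\ge\gamma(\beta)+\Gamma'\,\|t\|\log(1/\delta)-C|t| .
\]
Now $\log(1/\delta)=(1+o(1))|\log|t||$, and $\Gamma'$ can be taken arbitrarily close to $\Gamma(\beta)$. Together with \eqref{e:upper}, this proves \eqref{e:cusp}. \qed

\subsection{Three-dimensional isotropic crystals}
We finally consider a vector displacement $u=(u^1,u^2):\Z^2\to\R^2$ between two isotropic half-spaces with Poisson ratio $\nu\in[0,1/2]$. We take the elastic energy of a slip field (see e.g.~\cite{KCO}), with derivatives replaced by finite differences, and van der Merwe's potential for square lattices. With $\eta:=\nu/(1-\nu)$ and $\sigma_l:=e^{2\pi\ii\xi_l}-1$, the energy for a misfit matrix $F$ is
\[
\sum_{\xi\ne0}\Big(|\sigma|\,|\hat u|^2+\eta\,\frac{|\sigma_1\hat u^1+\sigma_2\hat u^2|^2}{|\sigma|}\Big)
+\big\langle V\big((Fi)_1+u_i^1\big)+V\big((Fi)_2+u_i^2\big)\big\rangle .
\]
Here $\hat u(\xi):=\langle u_i\,e^{-2\pi\ii\xi\cdot i}\rangle$ for $\xi\in L^{-1}Q_L$. Let $\gamma_{3}(F)$ be the limit of the minima as $L\to\infty$.

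\begin{corollary}\label{c:3d}
Let $V$ be a nonconstant trigonometric polynomial. Consider either a biaxial misfit, $F_\beta\,i=\beta\,(i_1,i_2)$, with $\nu\le1-1/\sqrt2$, or a twist boundary, $F_\beta\,i=\beta\,(-i_2,i_1)$. Then the limit $\gamma_3(F_\beta)$ exists for all $\beta\in\R$, and for every $\beta\in\Q$ there is $c_\beta>0$ such that
\[
\gamma_3(F_{\beta+t})=\gamma_3(F_\beta)+(c_\beta+o(1))\,|t|\,\big|\log|t|\big|\qquad\text{as }t\to0 .
\]
\end{corollary}

\begin{proof}
In the biaxial case we claim that each term of the elastic energy is at least
\[
(1+\eta)\big(|\sigma_1||\hat u^1|^2+|\sigma_2||\hat u^2|^2\big).
\]
Let $c:=|\sigma_1|/|\sigma|$ and $s:=|\sigma_2|/|\sigma|$. The difference, divided by $|\sigma|$, is a Hermitian form in $\hat u$. Its diagonal entries are $(1-c)(1-\eta c)$ and $(1-s)(1-\eta s)$, and its off-diagonal entries have modulus $\eta cs$. Since $c^2+s^2=1$, its determinant is
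\[
(1-c)(1-s)(1+\eta)\big(1-\eta(1+c+s)\big).
\]
This is nonnegative because $\eta\le\sqrt2-1$, and the claim follows.

The lower bound splits into independent one-dimensional problems, for $u^1$ on each row and for $u^2$ on each column. It is attained when $u^1$ depends only on $i_1$ and $u^2$ only on $i_2$. Hence $\gamma_3(F_\beta)=2\gamma(\beta)$, where $\gamma$ is given by \eqref{e:gamma} with $d=1$ and $\lambda(\xi)=2(1+\eta)|\sin\pi\xi|$. The corresponding kernel is $J_k=\frac{4(1+\eta)}{\pi(4k^2-1)}$, which satisfies (H1), and Theorem~\ref{t:vdM} applies.

For the twist boundary we use the lower bound $|\sigma_2||\hat u^1|^2+|\sigma_1||\hat u^2|^2$. It is attained when $u^1$ depends only on $i_2$ and $u^2$ only on $i_1$. Since $\gamma$ is even by \eqref{e:hull}, we get $\gamma_3(F_\beta)=2\gamma(\beta)$ with $\lambda(\xi)=2|\sin\pi\xi|$, and we conclude in the same way.
\end{proof}

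\begin{remark}\label{r:irrational}
Let $d=1$ and let $\beta$ satisfy the condition of Lemma~\ref{l:brjuno}. By \eqref{e:hull}, $|\gamma(\beta+t)-\gamma(\beta)|\le C|t|$. Almost every $\beta$ satisfies this condition, so by Stepanov's theorem $\gamma$ is differentiable almost everywhere. The same holds for $\gRS$. Thus, for the tilt boundary and for the potentials in Theorem~\ref{t:vdM}(i) and (ii), the energy has a finite slope at almost every mismatch, although it is monotone on no interval.
\end{remark}

\end{document}
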